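\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\;}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eq}{x^{\ast}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
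\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiterX{\pair}[2]{\langle}{\rangle}{#1,#2}

\title[Recurrence without regeneration]
{Regularized Learning in Strongly Monotone Games:\\ Recurrence without Regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lotidis, Mertikopoulos, Bambos and Blanchet showed that noisy regularized learning in a strongly monotone game reaches a neighborhood of equilibrium in finite mean time, and has an invariant distribution that is concentrated there.
We give a short proof of this result, in both continuous and discrete time.
The hitting time bound, the concentration bound and the invariant distribution all come from summing one energy inequality, and convergence in total variation then follows from one comparison of measures.
No recurrence theory is used.
In discrete time the proof is self-contained; in continuous time it quotes a short-time Gaussian bound and textbook facts.
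We also show by example that the printed statements need three corrections, all of which are implicit in the original proofs.
\end{abstract}

\maketitle

\section{Introduction}

Regularized learning with noisy feedback repeats three operations:
\begin{enumerate}
\item Each player turns a vector of scores into an action through a regularized best response.
\item Each player observes a noisy version of their payoff gradient.
\item The observation is added to the scores.
\end{enumerate}
With a constant learning rate the noise never dies out, so the object to study is the distribution of play.
For strongly monotone games, this distribution is described by the main result of Lotidis, Mertikopoulos, Bambos and Blanchet \cite[Theorems 2 and 4]{LMBB}.
Beyond a critical radius $r_\sigma$, the ball of radius $r$ around the equilibrium is reached in finite mean time, and it carries at least $1-r_\sigma^2/r^2$ of the mass of an invariant distribution.
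Their proofs pass through the recurrence theory of diffusions and of Harris chains, although monotonicity enters only through one inequality for an energy function.
This suggests a question:
\begin{quote}
\centering\itshape
Can the long-run distribution of play be read off\\ directly from the energy inequality?
\end{quote}

\para{Our contributions in the context of related work}
We show that it can.
In discrete time, the energy $F_t\geq0$ satisfies
\[
\E[F_{t+1}\mid\F_t]\leq F_t-c+b\,\one\{x_t\in\B_r\}
\]
for explicit $b,c>0$, where $\B_r$ is the ball above.
We sum this inequality in three ways:
\begin{enumerate}
\item Up to the first visit to $\B_r$, which gives the hitting time bound.
\item Up to a fixed time, which gives the concentration bound.
\item Along the kernel that remains when a rank-one part is subtracted from the transition kernel. This gives a finite invariant measure $m$.
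\end{enumerate}
The rank-one part can be taken nonzero at \emph{every} state, and a one-line induction shows that $m$ dominates the law of the process up to a vanishing error.
These two facts force convergence in total variation (Lemma~\ref{lem:ergodic}).

In \cite{LMBB}, the discrete-time proof establishes two propositions on marginal noise densities, then Lebesgue irreducibility, a minorization condition and Harris recurrence.
It concludes by quoting ergodic theorems from \cite{DMPS,MT}.
The continuous-time proof quotes the recurrence criterion of Bhattacharya \cite{Bha} and the ergodic theory of positive recurrent diffusions.
Here a single lemma, proved in half a page, replaces the recurrence theory in both models.

The energy function and the removal of redundant score directions are taken from \cite{LMBB}, which builds on Imhof \cite{Imh}, Mertikopoulos and Staudigl \cite{MS} and Mertikopoulos and Zhou \cite{MZ}.
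Cauvin and Mertikopoulos \cite{CM} have since obtained first-passage and concentration estimates for convex minimization under heavy-tailed noise.

The conclusion of Lemma~\ref{lem:ergodic} is classical \cite[Chapters 11 and 13]{MT}, and its ingredients have precedents.
The formula for $m$ is the potential-kernel construction of Nummelin \cite{Num}.
The last step is Doeblin's overlap argument, in the spirit of Lasota and Yorke \cite{LY}.
The closest recent work is that of Forr\'e \cite{For}, who runs Doeblin's argument on laws dominated by a multiple of a \emph{given} invariant distribution, and reaches other laws by truncating densities.
For us, one series supplies both the invariant distribution and the domination of every initial law.
Hairer and Mattingly \cite{HM} give a short proof of Harris' theorem for an energy that contracts by a constant factor, whereas ours drops only by a constant amount.
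Subgeometric versions, with rates, are treated by Ca\~nizo and Mischler \cite{CaM}.

\para{The statements that we prove}
Read literally, Theorems 2 and 4 of \cite{LMBB} are false.
Three corrections are needed:
\begin{enumerate}
\item In continuous time, the noise must be measured by the trace of its covariance, not by its top eigenvalue.
\item In discrete time, the constant $\beta$ must bound the gradient field, not its Lipschitz modulus.
\item For the invariant distribution to exist, it is not enough that the equilibrium be interior. We require an interior ball of some radius $r>r_\sigma$.
\end{enumerate}
The original proofs use all three, and the first two are flagged in comments in the arXiv source file of \cite{LMBB}.
Appendix~\ref{app:examples} gives a counterexample to each uncorrected statement.
With these corrections, we prove every assertion of both theorems with the same constants.
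The separate results of \cite{LMBB} on null-monotone games are not considered here.

\section{Preliminaries}\label{sec:prelims}

\subsection{Continuous games and equilibrium}
Each player $i=1,\dots,N$ picks an action $x_i$ in a closed convex subset $\X_i$ of a finite-dimensional normed space.
We write $\X=\prod_i\X_i\subseteq\R^d$ and $\norm{x}^2=\sum_i\norm{x_i}^2$.
The dual space is $\Y\cong\R^d$, with norm $\norm{\cdot}_\ast$.
The payoff $u_i$ is concave in $x_i$, and the gradient field $v=(\nabla_{x_i}u_i)_i$ is Lipschitz continuous.

Throughout, the game is \emph{$\alpha$-strongly monotone} for some $\alpha>0$, that is,
$\pair{v(x')-v(x)}{x'-x}\leq-\alpha\norm{x'-x}^2$ on $\X$.
Its unique Nash equilibrium $\eq$ satisfies $\pair{v(\eq)}{x-\eq}\leq0$ for $x\in\X$, so
\begin{equation}\label{eq:mon}
\pair{v(x)}{x-\eq}\leq-\alpha\norm{x-\eq}^2\qquad\text{for all $x\in\X$.}
\end{equation}
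We set $\B_r=\{x\in\X:\norm{x-\eq}\leq r\}$.
Each model below has a critical radius $r_\sigma$, and the third correction is the condition
\begin{equation}\label{eq:int}\tag{Int}
\B_r\subseteq\ri\X\qquad\text{for some $r>r_\sigma$,}
\end{equation}
where $\ri$ denotes the relative interior.
This is the condition on $r$ that appears in the concentration bound of \cite[Theorem 4]{LMBB}.

\subsection{Regularized learning}
The players' regularizers add up to a continuous, $K$-strongly convex function $h(x)=\sum_ih_i(x_i)$ on $\X$.
The \emph{mirror map} and the \emph{energy} (the Fenchel coupling with $\eq$) are
\begin{equation}\label{eq:QF}
\begin{aligned}
Q(y)&=\argmax\nolimits_{x\in\X}\{\pair{y}{x-\eq}-h(x)+h(\eq)\},\\
F(y)&=\max\nolimits_{x\in\X}\{\pair{y}{x-\eq}-h(x)+h(\eq)\}\geq0.
\end{aligned}
\end{equation}
We write $F_0$ for the energy of the initial score, which is arbitrary.

Let $\T$ be the linear span of $\X-\eq$ and let $\T^\perp\subseteq\Y$ be its annihilator.
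Fix a complement $\Z$ of $\T^\perp$, and let $\Pi$ be the projection onto $\Z$ along $\T^\perp$.
By \eqref{eq:QF},
\begin{equation}\label{eq:reduce}
Q\circ\Pi=Q\qquad\text{and}\qquad F\circ\Pi=F.
\end{equation}
We call $\Pi y$ the \emph{reduced score}.
By \eqref{eq:reduce}, the reduced scores form a Markov process in both models, even when the actions do not.
As in \cite{LMBB}, the \emph{invariant distribution of play} is the image $\pi_\X=\pi\circ Q^{-1}$ of the invariant distribution $\pi$ of the reduced scores.

\subsection{A criterion for ergodicity}
We write $\rho(f)=\int f\,d\rho$ and $\norm{\rho-\pi}_{\mathrm{TV}}=\sup_A\abs{\rho(A)-\pi(A)}$.
The following lemma is proved in Appendix~\ref{app:ergodic}.

\begin{lemma}\label{lem:ergodic}
Let $P$ be a Markov kernel on a measurable space $\Z$.
Suppose that there are a probability measure $\nu$, measurable functions $\psi\colon\Z\to(0,1]$ and $V\colon\Z\to[0,\infty)$, and constants $b,c>0$ such that
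\[
P(z,\cdot)\geq\psi(z)\,\nu\qquad\text{and}\qquad PV(z)\leq V(z)-c+b\,\psi(z)\qquad\text{for all $z\in\Z$.}
\]
Then $P$ has a unique invariant distribution $\pi$, and $\norm{\rho P^t-\pi}_{\mathrm{TV}}\to0$ for every initial distribution $\rho$.
\end{lemma}

\section{Learning under uncertainty in continuous time}\label{sec:cont}

\subsection{Learning in continuous time}
The continuous-time model is
\begin{equation}\label{eq:SFTRL}\tag{S-FTRL}
dY(t)=v(X(t))\,dt+\sigma(X(t))\,dW(t),\qquad X(t)=Q(Y(t)),
\end{equation}
where $W$ is a standard Brownian motion and the matrix $\sigma(x)$ is bounded and Lipschitz in $x$.
Since $Q$ is Lipschitz (Lemma~\ref{lem:mirror}), the equation has a unique strong solution.

Let $\sigma_{\min}^2$ and $\sigma_{\max}^2$ be the infimum and the supremum over $\X$ of the eigenvalues of $\Sigma=\sigma\sigma^\top$.
For a standard Gaussian vector $\xi$, put
\[
\sigma_\ast^2=\sup\nolimits_{x\in\X}\E\norm{\sigma(x)\xi}_\ast^2.
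\]
For the Euclidean norm, $\sigma_\ast^2=\sup_x\tr\Sigma(x)\leq d\,\sigma_{\max}^2$.
The hitting time and the occupation measure are
\[
\tau_r=\inf\{t>0:X(t)\in\B_r\}\qquad\text{and}\qquad\mu_t(A)=\frac1t\int_0^t\one\{X(s)\in A\}\,ds.
\]

\subsection{Analysis and results}
Our first result corresponds to \cite[Theorem 2]{LMBB}.

\begin{theorem}[Strongly monotone games, continuous time]\label{thm:cont}
Let $r_\sigma=\sigma_\ast/\sqrt{2\alpha K}$.
Under \eqref{eq:SFTRL}, for every $r>r_\sigma$,
\begin{equation}\label{eq:bounds-cont}
\E[\tau_r]\leq\frac{F_0}{\alpha(r^2-r_\sigma^2)}
\qquad\text{and}\qquad
\liminf_{t\to\infty}\mu_t(\B_r)\geq1-\frac{r_\sigma^2}{r^2}\quad\text{a.s.}
\end{equation}
If also $\sigma_{\min}>0$ and \eqref{eq:int} holds, then the reduced scores have a unique invariant distribution $\pi$, and the law of $X(t)$ converges to $\pi_\X$ in total variation.
In this case, for every $r>r_\sigma$,
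\begin{equation}\label{eq:conc-cont}
\lim_{t\to\infty}\mu_t(\B_r)=\pi_\X(\B_r)\geq1-r_\sigma^2/r^2\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{remark}
Convergence in total variation is not asserted in \cite[Theorem 2]{LMBB}.
Note also that the concentration bound in \eqref{eq:bounds-cont} needs neither ellipticity nor \eqref{eq:int}.
\end{remark}

The proof is in Appendix~\ref{app:cont}.
It\^o's formula gives the energy inequality, and Lemma~\ref{lem:ergodic} is applied to the process at integer times.

\section{Learning under uncertainty in discrete time}\label{sec:disc}

\subsection{Learning in discrete time}
For a step-size $\gamma>0$ and i.i.d.\ seeds $\omega_0,\omega_1,\dots$, the discrete-time model is
\begin{equation}\label{eq:FTRL}\tag{FTRL}
y_{t+1}=y_t+\gamma\,[v(x_t)+U(x_t;\omega_t)],\qquad x_t=Q(y_t).
\end{equation}
We assume that, for all $x\in\X$,
\begin{equation}\label{eq:moments}
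\norm{v(x)}_\ast\leq\beta,\qquad\E[U(x;\omega)]=0,\qquad\E\norm{U(x;\omega)}_\ast^2\leq\sigma^2.
\end{equation}
As in \cite{LMBB}, the law of $U(x;\omega)$ dominates a measure $p(x,w)\,dw$, where $p$ is positive and jointly continuous on $\X\times\Y$.
Nothing is assumed about the rest of this law beyond \eqref{eq:moments}.
We write $\F_t$ for the history of the process up to $y_t$, and $\tau_r=\inf\{t\geq1:x_t\in\B_r\}$.

\subsection{Analysis and results}
Our second result corresponds to \cite[Theorem 4]{LMBB}.

\begin{theorem}[Strongly monotone games, discrete time]\label{thm:disc}
Let $r_\sigma=\sqrt{\gamma(\sigma^2+\beta^2)/(\alpha K)}$.
Under \eqref{eq:FTRL}, for every $r>r_\sigma$ and $n\geq1$,
\begin{gather}
\E[\tau_r]\leq\frac{F_0+\alpha\gamma r^2\,\one\{x_0\in\B_r\}}{\alpha\gamma(r^2-r_\sigma^2)},\label{eq:hit-disc}\\
\frac1n\sum_{t<n}\Prob(x_t\in\B_r)\geq1-\frac{r_\sigma^2}{r^2}-\frac{F_0}{\alpha\gamma r^2n}.\label{eq:occ-disc}
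\end{gather}
If also \eqref{eq:int} holds, then the reduced scores have a unique invariant distribution $\pi$, and the law of $x_t$ converges to $\pi_\X$ in total variation.
In this case, for every $r>r_\sigma$,
\begin{equation}\label{eq:conc-disc}
\lim_{n\to\infty}\frac1n\sum_{t<n}\Prob(x_t\in\B_r)=\pi_\X(\B_r)\geq1-r_\sigma^2/r^2.
\end{equation}
\end{theorem}

\begin{remark}
If $v$ is $L$-Lipschitz but not bounded, use $\norm{v(x)}_\ast^2\leq2\norm{v(\eq)}_\ast^2+2L^2\norm{x-\eq}^2$ in Step~1 of the proof.
For $\gamma<\alpha K/(2L^2)$, the theorem then holds with $\beta^2=2\norm{v(\eq)}_\ast^2$ and with $\alpha$ replaced by $\alpha-2\gamma L^2/K$.
\end{remark}

The proof is in Appendix~\ref{app:disc}, and it does not depend on the continuous-time analysis.
We bound the transition kernel from below on a fixed cube \emph{before} projecting onto $\Z$, so no marginal density has to be studied.

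\section{Concluding remarks}
Once the noise has a component that is positive everywhere, the energy inequality accounts for all of the long-run conclusions above.
Example~\ref{ex:escape} marks the limit of these conclusions: strong noise can drive play to the boundary of a strongly monotone game whose equilibrium is interior.
Condition \eqref{eq:int} rules this out, but we do not claim that it is the exact threshold.

\appendix
\numberwithin{equation}{section}

\section{Examples}\label{app:examples}

These examples justify the three corrections, and they are not used in the proofs.
All norms here are Euclidean.

\begin{example}[$\sigma_\ast$ cannot be replaced by $\sigma_{\max}$]
Take $\X=\R^d$, $v(x)=-x$, $h(x)=\norm{x}^2/2$ and $\sigma=I$, so that $\alpha=K=\sigma_{\max}=1$.
Then $X(t)$ is an Ornstein--Uhlenbeck process with invariant law $\mathcal N(0,I/2)$.
With $\sigma_{\max}$ in place of $\sigma_\ast$, the bound \eqref{eq:conc-cont} would give the unit ball mass at least $1/2$.
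The true mass tends to $0$ as $d\to\infty$.
\end{example}

\begin{example}[$\beta$ cannot be the smoothness modulus]
Take $\X=\R$, $v(x)=-x$, $h(x)=x^2/2$, $\gamma=3$ and standard Gaussian noise $U_t$.
Then
\[
x_t=(-2)^t\Bigl[x_0+3\sum\nolimits_{s<t}(-2)^{-s-1}U_s\Bigr],
\]
and the series converges almost surely.
Given $r$, if $x_0$ is large enough, the bracket stays above $r$ forever with positive probability.
Hence $\E[\tau_r]=\infty$, although $v$ is $1$-Lipschitz.
\end{example}

\begin{example}[An interior equilibrium is not enough]\label{ex:escape}
Take two players with $\X_i=[-1,1]$ and
\[
u_1=-x_1^2/2+2x_1x_2^2,\qquad u_2=-5x_2^2/2,\qquad\text{so that}\qquad v(x)=(-x_1+2x_2^2,\,-5x_2).
\]
The symmetric part of the Jacobian of $-v$ has eigenvalues $3\pm2\sqrt{1+x_2^2}\geq3-\sqrt8>0$.
The game is therefore strongly monotone, with interior equilibrium $\eq=0$.
Use the entropic regularizer $h_i(x)=\frac12[(1+x)\log(1+x)+(1-x)\log(1-x)]$, for which $Q_i=\tanh$.
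We claim that, with the noise specified below, the time average of $x_2^2$ has lower limit at least $3/4$ almost surely.

In discrete time, let $\gamma=1$ and $U\sim\mathcal N(0,400I)$.
The conditional density of $y_{2,t+1}$ is at most $1/50$, so $\E[x_{2,t+1}^2\mid\F_t]\geq0.92\tanh^2(2)>3/4$.
The claim follows from the strong law for bounded martingale differences.

In continuous time, let $\sigma=20I$.
It\^o's formula gives
\[
d\log\cosh Y_2=(200-205X_2^2)\,dt+20X_2\,dW_2.
\]
The martingale term is $o(t)$, and $\log\cosh Y_2(t)\leq\abs{Y_2(t)}\leq5t+o(t)$.
So the lower limit is at least $195/205>3/4$.

In both models, $v_1\geq-1+2x_2^2$ and the accumulated noise is $o(t)$.
Hence the first player's score is at least $t/2-o(t)$ almost surely, from every initial condition.
The scores thus have no invariant distribution.
Moreover, the first player's action tends to $1$ without ever being equal to $1$, so the law of play has no limit in total variation.
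\end{example}

\section{Mirror maps and regularization}\label{app:mirror}

We need three standard facts, which we prove for completeness.

\begin{lemma}\label{lem:mirror}
The mirror map and the energy have the following properties:
\begin{enumerate}
\item[(a)] $Q$ is $(1/K)$-Lipschitz.
\item[(b)] $0\leq F(y+w)-F(y)-\pair{w}{Q(y)-\eq}\leq\norm{w}_\ast^2/(2K)$ for all $y,w\in\Y$.
\item[(c)] If $\B_r\subseteq\ri\X$, then $\C=\{z\in\Z:Q(z)\in\B_r\}$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
The function maximized in \eqref{eq:QF} is $K$-strongly concave, so
\begin{equation}\label{eq:growth}
\pair{y}{x-\eq}-h(x)+h(\eq)\leq F(y)-\tfrac K2\norm{x-Q(y)}^2\qquad\text{for all $x\in\X$.}
\end{equation}

(a) Write \eqref{eq:growth} for the pairs $(y,Q(y'))$ and $(y',Q(y))$, and add.
This gives $K\norm{Q(y)-Q(y')}^2\leq\pair{y-y'}{Q(y)-Q(y')}$.

(b) For the upper bound, add $\pair{w}{x-\eq}$ to \eqref{eq:growth}, use $\pair{w}{x-Q(y)}-\frac K2\norm{x-Q(y)}^2\leq\norm{w}_\ast^2/(2K)$, and maximize over $x$.
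For the lower bound, take $x=Q(y)$ in the definition of $F(y+w)$.

(c) The set $\C$ is closed by (a).
Since $\B_r$ is a compact subset of $\ri\X$, there is $\delta>0$ such that $\B_r+e\subseteq\X$ for all $e\in\T$ with $\norm{e}\leq\delta$.
For such $e$ and for $z\in\C$, the optimality of $Q(z)$ gives
\[
\pair{z}{e}\leq h(Q(z)+e)-h(Q(z))\leq2\max\nolimits_{\B_{r+\delta}}\abs{h}.
\]
The supremum of the left-hand side over $e$ is a norm on $\Z$, because $\Z\cap\T^\perp=\{0\}$.
Hence $\C$ is bounded.
\end{proof}

\section{A short proof of ergodicity}\label{app:ergodic}

\begin{proof}[Proof of Lemma~\ref{lem:ergodic}]
Let $R(z,\cdot)=P(z,\cdot)-\psi(z)\nu$.
This is a nonnegative kernel with $R1=1-\psi$.
Fix an initial distribution $\rho$.

\para{Step 1: Summing the drift}
The function $G=V+b$ satisfies $RG\leq PV+b(1-\psi)\leq G-c$.
Iterating this inequality gives
\begin{equation}\label{eq:sum}
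c\sum\nolimits_{k\geq0}R^k1\leq G.
\end{equation}
In particular, $\eps_t\coloneqq\rho R^t(1)\to0$ by dominated convergence.
Also $\nu(G)<\infty$, because $\psi(z)\nu(V)\leq PV(z)<\infty$.
So, by \eqref{eq:sum},
\[
m=\sum\nolimits_{k\geq0}\nu R^k
\]
is a finite measure, and $m=\nu+mR$.
Comparing total masses in this identity gives $m(\psi)=1$, whence $mP=mR+\nu=m$.
Thus $\pi=m/m(1)$ is invariant, and $\pi\leq m$ since $m(1)\geq1$.

\para{Step 2: Domination}
For all $t\geq0$,
\begin{equation}\label{eq:dom}
\rho P^t\leq\rho R^t+m.
\end{equation}
This is clear for $t=0$, and it propagates because
\[
\rho P^{t+1}=(\rho P^t)R+(\rho P^t)(\psi)\,\nu\leq\rho R^{t+1}+mR+\nu=\rho R^{t+1}+m.
\]

\para{Step 3: Convergence}
Let $\rho P^t-\pi=\lambda_t^+-\lambda_t^-$ be the Jordan decomposition.
Both parts have mass $\Delta_t=\norm{\rho P^t-\pi}_{\mathrm{TV}}$.
Put $\kappa_t=\min\{\lambda_t^+(\psi),\lambda_t^-(\psi)\}$.
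The measures $\lambda_t^\pm P-\kappa_t\nu$ are nonnegative, have mass $\Delta_t-\kappa_t$, and differ by $\rho P^{t+1}-\pi$.
Hence $\Delta_{t+1}\leq\Delta_t-\kappa_t$, which forces $\kappa_t\to0$.

On the other hand, $\lambda_t^+\leq\rho P^t$ and $\lambda_t^-\leq\pi\leq m$, so both parts are dominated by $\rho R^t+m$.
Splitting their mass between $\{\psi\geq\eta\}$ and $\{\psi<\eta\}$ gives, for every $\eta>0$,
\[
\Delta_t\leq\kappa_t/\eta+\eps_t+m\{\psi<\eta\}.
\]
Let $t\to\infty$ and then $\eta\to0$.
Since $m$ is finite and $\psi>0$ everywhere, we get $\Delta_t\to0$.
Taking $\rho$ to be any invariant distribution proves uniqueness.
\end{proof}

\section{Analysis and results in continuous time}\label{app:cont}

Besides It\^o calculus and Birkhoff's theorem, we use one short-time estimate.

\para{Gaussian bounds (\cite{DM}; see also \cite[Theorem 1.2 and the remark after it]{MPZ})}
Consider a diffusion on $\R^n$ whose drift is Lipschitz, and whose covariance matrix is bounded, Lipschitz and uniformly positive definite.
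Let $\theta_t$ be the flow of the drift.
Then the diffusion has a transition density $p_t$, and there is $\Lambda\geq1$ such that, for $0<t\leq1$ and $z,w\in\R^n$,
\begin{equation}\label{eq:gauss}
\Lambda^{-1}t^{-n/2}e^{-\Lambda\abs{w-\theta_t(z)}^2/t}\leq p_t(z,w)\leq\Lambda t^{-n/2}e^{-\abs{w-\theta_t(z)}^2/(\Lambda t)}.
\end{equation}
The references use a square diffusion matrix.
The symmetric square root of the covariance is bounded and Lipschitz, and it gives a process with the same law.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Fix $r>r_\sigma$, and let $b=\alpha r^2$ and $c=\alpha(r^2-r_\sigma^2)$.

\para{Step 1: The energy inequality}
By Lemma~\ref{lem:mirror}, $\nabla F=Q-\eq$ is Lipschitz and $F(y+w)+F(y-w)-2F(y)\leq\norm{w}_\ast^2/K$.
A mollification $F^\eps$ of $F$ therefore satisfies $w^\top\nabla^2F^\eps\,w\leq\norm{w}_\ast^2/K$, and $\nabla F^\eps\to\nabla F$ uniformly.
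The second-order term in It\^o's formula for $F^\eps$ is
\[
\tfrac12\tr(\sigma^\top\nabla^2F^\eps\sigma)=\tfrac12\E_\xi[(\sigma\xi)^\top\nabla^2F^\eps\,\sigma\xi]\leq\sigma_\ast^2/(2K)=\alpha r_\sigma^2.
\]
Letting $\eps\to0$ and using \eqref{eq:mon}, we get
\begin{equation}\label{eq:energy-cont}
0\leq F(Y(t))\leq F_0-\alpha A(t)+\alpha r_\sigma^2t+M(t),
\end{equation}
where $A(t)=\int_0^t\norm{X(s)-\eq}^2ds$ and $M(t)=\int_0^t\pair{\sigma(X(s))\,dW(s)}{X(s)-\eq}$.

The quadratic variation of $M$ is at most a constant times $A$, and $\E A(t)<\infty$ because the coefficients are Lipschitz.
So $M$ is a martingale.
Since $\norm{x-\eq}^2\geq r^2-r^2\one\{x\in\B_r\}$, every bounded stopping time $\tau$ satisfies
\begin{equation}\label{eq:stopped-cont}
0\leq\E F(Y(\tau))\leq F_0-c\,\E[\tau]+b\,\E\int_0^\tau\one\{X(s)\in\B_r\}\,ds.
\end{equation}

\para{Step 2: Hitting time and concentration}
For $\tau=\tau_r\wedge t$, the integral in \eqref{eq:stopped-cont} vanishes.
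Letting $t\to\infty$ gives $\E[\tau_r]\leq F_0/c$.

The strong law for continuous martingales gives $M(t)=o(A(t))+O(1)$ almost surely.
So \eqref{eq:energy-cont} yields $\limsup_tA(t)/t\leq r_\sigma^2$.
Since $1-\mu_t(\B_r)\leq A(t)/(r^2t)$, this proves \eqref{eq:bounds-cont}.

\para{Step 3: The invariant distribution}
Now let $\sigma_{\min}>0$, take $r$ as in \eqref{eq:int}, and let $\C$ be the compact set of Lemma~\ref{lem:mirror}(c).
By \eqref{eq:reduce}, $Z=\Pi Y$ solves
\[
dZ=\Pi v(Q(Z))\,dt+\Pi\sigma(Q(Z))\,dW
\]
on $\Z\cong\R^n$.
Its covariance $\Pi\Sigma\Pi^\top$ is uniformly positive definite because $\Pi$ is onto, so \eqref{eq:gauss} applies to its semigroup $P_t$.
The lower bound gives $P_1(z,\cdot)\geq\psi(z)\nu$, where $\nu$ is uniform on $[0,1]^n$ and
\[
\psi(z)=\min\nolimits_{w\in[0,1]^n}\Lambda^{-1}e^{-\Lambda\abs{w-\theta_1(z)}^2}
\]
is continuous and positive.

Taking $\tau=1$ in \eqref{eq:stopped-cont} gives $P_1F\leq F-c+bg$, where $g(z)=\int_0^1P_t(z,\C)\,dt\leq1$.
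Each $\theta_t$ is bi-Lipschitz, so the upper bound in \eqref{eq:gauss} and dominated convergence show that $g(z)\to0$ as $\abs{z}\to\infty$.
Thus $bg\leq c/2$ outside a compact set, and on that set $\psi$ is bounded away from zero.
It follows that $P_1F\leq F-c/2+b'\psi$ for some $b'>0$.

By Lemma~\ref{lem:ergodic}, $P_1$ has a unique invariant distribution $\pi$, and $\rho P_1^k\to\pi$ in total variation for every $\rho$.
Each $\pi P_t$ is also $P_1$-invariant, so it equals $\pi$.
The distance $\norm{\rho P_t-\pi}_{\mathrm{TV}}$ is then nonincreasing in $t$, so it tends to $0$.
Applying $Q$ gives the convergence of the law of $X(t)$.

\para{Step 4: Time averages}
This step is standard.
Let $H$ be a shift-invariant event for $Z$, and let $\varphi(z)=\Prob_z(H)$.
Then $\varphi=P_t\varphi\to\pi(\varphi)$, so $\varphi$ is constant.
By L\'evy's zero--one law, $\varphi(Z(t))\to\one_H$, so this constant is $0$ or $1$.
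The stationary process is therefore ergodic.
By Birkhoff's theorem, for any radius $r$, the shift-invariant event $\{\mu_t(\B_r)\to\pi_\X(\B_r)\}$ has probability $1$ under $\Prob_\pi$, hence under every $\Prob_z$.
Together with \eqref{eq:bounds-cont}, this proves \eqref{eq:conc-cont}.
\end{proof}

\section{Analysis and results in discrete time}\label{app:disc}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Fix $r>r_\sigma$, and let $b=\alpha\gamma r^2$, $c=\alpha\gamma(r^2-r_\sigma^2)$ and $F_t=F(y_t)$.

\para{Step 1: The energy inequality}
Apply Lemma~\ref{lem:mirror}(b) with $w=y_{t+1}-y_t$.
By \eqref{eq:moments}, $\E[w\mid\F_t]=\gamma v(x_t)$ and $\E[\norm{w}_\ast^2\mid\F_t]\leq2\gamma^2(\beta^2+\sigma^2)$.
So \eqref{eq:mon} gives
\begin{equation}\label{eq:energy-disc}
\E[F_{t+1}\mid\F_t]\leq F_t-\alpha\gamma\norm{x_t-\eq}^2+\alpha\gamma r_\sigma^2\leq F_t-c+b\,\one\{x_t\in\B_r\}.
\end{equation}

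\para{Step 2: Hitting time and concentration}
Let $\tau$ be a bounded stopping time.
Multiply \eqref{eq:energy-disc} by the $\F_t$-measurable variable $\one\{t<\tau\}$, take expectations, and sum over $t$.
Since $F_\tau\geq0$,
\[
c\,\E[\tau]\leq F_0+b\,\E\sum\nolimits_{t<\tau}\one\{x_t\in\B_r\}.
\]
For $\tau=\tau_r\wedge n$ the sum equals $\one\{x_0\in\B_r\}$, and letting $n\to\infty$ gives \eqref{eq:hit-disc}.
For $\tau=n$ we get \eqref{eq:occ-disc}.

\para{Step 3: The invariant distribution}
Now take $r$ as in \eqref{eq:int}.
By \eqref{eq:reduce}, $\Pi y_t$ is a Markov chain, and its kernel $P(z,\cdot)$ is the law of $\Pi y_1$ given $y_0=z$.
Given $y_0=z$, the law of $y_1$ dominates $q(z,w)\,dw$, where
\[
q(z,w)=\gamma^{-d}\,p\bigl(Q(z),\,(w-z)/\gamma-v(Q(z))\bigr)
\]
is continuous and positive.
Hence $\psi(z)=\min_{w\in[0,1]^d}q(z,w)$ is continuous with values in $(0,1]$.
Moreover $P(z,\cdot)\geq\psi(z)\nu$, where $\nu$ is the image under $\Pi$ of the uniform distribution on $[0,1]^d$.

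On the compact set $\C$ of Lemma~\ref{lem:mirror}(c), we have $\psi\geq\delta$ for some $\delta>0$.
So \eqref{eq:energy-disc} gives $PF\leq F-c+(b/\delta)\psi$.
By Lemma~\ref{lem:ergodic}, $P$ has a unique invariant distribution $\pi$, to which the law of $\Pi y_t$ converges in total variation.
Applying $Q$, the law of $x_t$ converges to $\pi_\X$ in total variation.
Finally, letting $n\to\infty$ in \eqref{eq:occ-disc}, for any $r>r_\sigma$, gives \eqref{eq:conc-disc}.
\end{proof}

\end{document}
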